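\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tc}{\operatorname{tc}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cgF}{\mathcal{F}}
\newcommand{\cgM}{\mathcal{M}}
\newcommand{\cgG}{\mathcal{G}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}

\begin{document}

\title[MAXIMUM THRESHOLD DIMENSION]{The Maximum Threshold Dimension\\ of a Graph on $n$ Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C70, 05C35, 05D40}
\keywords{Threshold graph, threshold dimension, matching, Ramsey number}

\begin{abstract}
The threshold dimension of a graph $G$, denoted $\tc(G)$, is the least
number of threshold graphs whose union is $G$. When $G$ has $n$ vertices,
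$\tc(G)\le n-\alpha(G)$, with equality when $G$ is triangle-free.
In 1987, Erd\H{o}s, Ordman and Zalcstein showed that the maximum
threshold dimension $\tc(n)$ of a graph on $n$ vertices lies between
$n-O(\sqrt n\log n)$ and $n-\sqrt n+1$. In this paper, we determine the
order of the second term by showing that
$\tc(n)=n-\Theta(\sqrt{n\log n})$. In fact, the edges of every graph on
$n$ vertices can be partitioned into at most
$n-(1/\sqrt2-o(1))\sqrt{n\log n}$ threshold graphs. The constant
$1/\sqrt2$ cannot be replaced by any number larger than $1$, and any
increase in it would improve the constant in Shearer's upper bound on
the Ramsey number $R(3,k)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $P$ be a poset of height~$2$ with $m$ minimal elements. The
incomparable pairs consisting of a minimal and a maximal element can be
reversed by $m$ linear extensions, one for each minimal element.
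Bir\'o, Hamburger, P\'or and Trotter~\cite{BHPT} observed that one of
these extensions can be saved unless $P$ contains the standard
example~$S_m$: the work of one element is shared out among the
extensions belonging to the others. They then used maximal matchings
and Hall's theorem to make many savings at once, and they concluded that
a poset whose dimension is nearly as large as possible contains a very
large standard example.

Here we use this strategy on an extremal problem for graphs. Stars take
the place of the linear extensions, and independent sets take the place
of standard examples as the obstruction to further savings.

\subsection{Graphs and Threshold Dimension}

All graphs are finite and simple, and logarithms are natural. We write
$\alpha(G)$ for the independence number of $G$, $N_G(v)$ for the
neighborhood of $v$, and $e_G(S)$ for the number of edges of the induced
subgraph $G[S]$. We abbreviate $S\cup\{y\}$ and $S-\{y\}$ to $S+y$ and
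$S-y$.

A \textit{threshold graph} is a graph which can be built by adding one
vertex at a time, each new vertex being adjacent to all or to none of the
earlier ones. Chv\'atal and Hammer~\cite{CH} defined the
\textit{threshold dimension} $\tc(G)$ as the least number of threshold
subgraphs which cover the edges of $G$. They showed that it is also the
least number of linear inequalities whose $0$--$1$ solutions are exactly
the independent sets of~$G$. The \textit{threshold partition number}
$\tp(G)$ is defined in the same way, except that the subgraphs must be
edge-disjoint. We refer to the book~\cite{MP} for
background\footnote{Some authors, for example those of~\cite{FMM}, call
$\tc(G)$ the threshold cover number, and use the term threshold dimension
for $\tc(\overline G)$. The maximum over all graphs on $n$ vertices is
the same under both conventions.}.

The following proposition is essentially from~\cite{CH}.

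\begin{proposition}\label{pro:CH}
If $G$ has $n$ vertices, then $\tc(G)\le\tp(G)\le n-\alpha(G)$. Equality
holds throughout when $G$ is triangle-free.
\end{proposition}

Indeed, the edges can be partitioned into stars centered outside a
maximum independent set. Conversely, the edges of a triangle-free
threshold graph form a star, and the centers of a family of stars covering
$G$ form a vertex cover.

Let $\tc(n)$ and $\tp(n)$ denote the maximum values of $\tc(G)$ and
$\tp(G)$ over all graphs on $n$ vertices. Chv\'atal and Hammer noted that
$\tc(n)=n-o(n)$. The problem is then to find the size of the saving
$n-\tc(n)$, and Erd\H{o}s, Ordman and Zalcstein~\cite{EOZ} obtained the
following bounds.

\begin{theorem}\label{thm:EOZ}
There is a constant $A$ so that for large $n$, both $\tc(n)$ and $\tp(n)$
lie between $n-A\sqrt n\log n$ and $n-\sqrt n+1$.
\end{theorem}

Progress on Ramsey numbers has since improved the lower bound, as we
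recall below. We know of no improvement to the upper bound, which is
still the one quoted in the recent paper~\cite{Ning}. Our principal result
gives an upper bound whose second term has the correct order.

\begin{theorem}\label{thm:main}
For every $c$ with $0<c<1/\sqrt2$, there is an integer $n_0$ so that if
$n>n_0$ and $G$ is a graph on $n$ vertices, then
$\tp(G)\le n-c\sqrt{n\log n}$.
\end{theorem}

In the rest of this section, we explain why the theorem is tight and
where the difficulty lies. Section~\ref{sec:prelim} contains the tools
we need, including a new lemma on independent sets. The theorem is proved
in Section~\ref{sec:proof}, and Section~\ref{sec:close} lists some
remaining problems.

\subsection{Large Threshold Dimension without Triangles}

Let $h(n)$ be the least independence number of a triangle-free graph on
$n$ vertices. Proposition~\ref{pro:CH} gives $\tc(n)\ge n-h(n)$.
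Kim~\cite{Kim} proved that $h(n)=O(\sqrt{n\log n})$. The best constants
known to us are
\begin{equation}\label{eqn:h}
\bigl(1/\sqrt2-o(1)\bigr)\sqrt{n\log n}\le h(n)\le
\bigl(1+o(1)\bigr)\sqrt{n\log n}.
\end{equation}
The lower bound is due to Shearer~\cite{She83}, and it is equivalent to
$R(3,k)\le(1+o(1))k^2/\log k$. The upper bound is due to Hefty, Horn,
King and Pfender~\cite{HHKP}. Combining the latter with
Theorem~\ref{thm:main}, we obtain the following.

\begin{corollary}\label{cor:main}
As $n\to\infty$,
\[
\frac1{\sqrt2}-o(1)\le\frac{n-\tp(n)}{\sqrt{n\log n}}
\le\frac{n-\tc(n)}{\sqrt{n\log n}}\le 1+o(1).
\]
In particular, $\tc(n)$ and $\tp(n)$ are both $n-\Theta(\sqrt{n\log n})$.
\end{corollary}

For triangle-free graphs, Theorem~\ref{thm:main} is exactly the lower
bound in~\eqref{eqn:h}. So a larger constant in the theorem would give a
smaller constant in the upper bound on $R(3,k)$.

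\subsection{Forcing Savings in the Presence of Triangles}

A general graph need not have a large independent set, so the savings
must come from its triangles. If $z$ is a common neighbor of $v$ and $w$,
then the edge $vw$ can be added to the star at $z$, and the result is
still a threshold graph. This is the counterpart of the construction
in~\cite[Lemma~2.8]{BHPT}. It suggests that we look for a set $W$ in which
every edge has a common neighbor outside $W$. However, this is not
enough.

\medskip
\noindent
\textit{Example.}\quad
Let $G_0$ be a triangle-free graph on $n-1$ vertices with independence
number $h(n-1)$. Form $G$ by adding a vertex $z$ adjacent to all the
others. Every edge inside $W=V(G_0)$ has the common neighbor $z$. But
induced subgraphs of threshold graphs are threshold graphs, so
$\tc(G)\ge\tc(G_0)=n-O(\sqrt{n\log n})$.

\medskip
The edges inside $W$ therefore compete for their common neighbors. We
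deal with this as in~\cite[Lemma~2.9]{BHPT}, by taking maximal matchings
in auxiliary graphs. Each matched pair offers a saving, while maximality
forces structure on whatever is left unmatched. In our setting, what is
left is a triangle-free graph. We then need an independent set in that
graph which is as large as Shearer's bound promises, and which is so
evenly spread that the savings do not interfere with one another.

\section{Preliminary Material}\label{sec:prelim}

The first four lemmas in this section are elementary, and we claim no
novelty for them.

\subsection{Absorbing Edges}

Let $W$ and $Z$ be disjoint sets of vertices of $G$, and let $F$ be a set
of edges of $G[W]$. We say that $F$ can be \textit{absorbed} into $Z$ when
there is a map $\varphi:F\to Z$ so that:
\begin{enumerate}
\item for each $e\in F$, the vertex $\varphi(e)$ is adjacent to both ends
of $e$; and
\item for each $z\in Z$, some vertex belongs to all the edges of
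$\varphi^{-1}(z)$.
\end{enumerate}
If $F_1$ and $F_2$ can be absorbed into disjoint sets $Z_1$ and $Z_2$, then
$F_1\cup F_2$ can be absorbed into $Z_1\cup Z_2$.

\begin{lemma}\label{lem:absorb}
Let $G$ have $n$ vertices. If the edges of $G[W]$ can be absorbed into
$V(G)-W$, then $\tp(G)\le n-|W|$.
\end{lemma}

\begin{proof}
List the vertices outside $W$ as $z_1,\dots,z_{n-|W|}$. Let $T_i$ consist
of the edges from $z_i$ to $W\cup\{z_j:j>i\}$, together with the star
$\varphi^{-1}(z_i)$. These graphs partition the edges of $G$. To build
$T_i$, start with the leaves of the star, add its center as a dominating
vertex, add the other $T_i$-neighbors of $z_i$ as isolated vertices, and
add $z_i$ as a dominating vertex. So $T_i$ is a threshold graph.
\end{proof}

Here are two sufficient conditions for absorption. In both, $W$, $Z$ and
$F$ are as in the definition.

\begin{lemma}\label{lem:heavy}
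Suppose $|W|=k\ge2$, and the ends of each edge of $F$ have at least
$k\log k$ common neighbors in $Z$. Then $F$ can be absorbed into $Z$.
\end{lemma}

\begin{proof}
Let each $z\in Z$ independently choose a uniformly random vertex of $W$.
For $e\in F$, the probability that no common neighbor in $Z$ chooses an
end of $e$ is at most $(1-2/k)^{k\log k}\le k^{-2}$. Since $|F|<k^2$,
there is an outcome in which every $e\in F$ has a common neighbor
$\varphi(e)\in Z$ which chose one of its ends. All edges of
$\varphi^{-1}(z)$ contain the vertex chosen by $z$.
\end{proof}

\begin{lemma}\label{lem:Hall}
Let $r>0$. Suppose each $e\in F$ has a list of at least $r$ common
neighbors in $Z$, and each $z\in Z$ is on at most $r$ lists. Then $F$ can
be absorbed into $Z$.
\end{lemma}

\begin{proof}
By double counting, any $j$ of the lists together contain at least $j$
vertices. Hall's theorem gives an injective map $\varphi$.
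\end{proof}

\subsection{Dense Graphs}

Dense graphs will be handled by a standard application of dependent
random choice (see~\cite{FS}).

\begin{lemma}\label{lem:DRC}
If $G$ has $n$ vertices and at least $n^{1.9}$ edges, then there is a set
of at least $n^{0.6}$ vertices, any two of which have at least $n^{0.6}$
common neighbors.
\end{lemma}

\begin{proof}
Choose four vertices independently and uniformly, and let $S$ be their
common neighborhood. By convexity,
$\bbE|S|\ge n(2n^{-0.1})^4=16n^{0.6}$. The expected number of pairs in $S$
with fewer than $n^{0.6}$ common neighbors is at most
$n^2(n^{-0.4})^4=n^{0.4}$. Delete a vertex from each such pair. The
expected number of remaining vertices is at least $n^{0.6}$.
\end{proof}

\subsection{A New Lemma on Independent Sets}

For the remainder of the paper, we fix $c$ with $0<c<1/\sqrt2$. We then
fix positive numbers $\delta$ and $\gamma$ satisfying
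\begin{equation}\label{eqn:constants}
\delta\le 1/200\qquad\text{and}\qquad(1+\gamma)^3c^2+21\delta<1/2.
\end{equation}
We always assume that $n$ is sufficiently large in terms of these three
constants, and we set
\[
k=\bigl\lceil c\sqrt{n\log n}\,\bigr\rceil,\qquad \tau=n^\delta,\qquad
K=\tau\sqrt n,\qquad\lambda=\tau^{-21}.
\]
Note that $\tau$ exceeds any fixed power of $\log n$. When $f$ is a
function on a set $U$ and $S\subseteq U$, we write
$f(S)=\sum_{y\in S}f(y)$. We call $f$ \textit{small} when it takes values
in $[0,1]$ and $f(U)\le K$.

\begin{lemma}\label{lem:spread}
Let $\Gamma$ be a graph on a set $U$, with
$(1-3/\log n)n\le|U|\le n$ and $\alpha(\Gamma)\le k$. Let $H$ be a
spanning subgraph of $\Gamma$ so that $N_H(v)$ is independent in $\Gamma$
for every $v\in U$. Let $\cgF$ be a family of at most $n$ small functions
on $U$. Let $\cgM$ be a family of at most $n$ spanning subgraphs of
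$\Gamma$, each with maximum degree at most $K$ and at most $K^2/2$ edges.
Then there is a random independent set $W$ of $H$ with the following
properties.
\begin{enumerate}
\item With probability $1$, we have $f(W)\le\tau^3$ for all $f\in\cgF$
and $e_M(W)\le\tau^6$ for all $M\in\cgM$.
\item $\bbP(W=S+y)\le\lambda\,\bbP(W=S)$ whenever $S\subseteq U$ and
$y\in U-S$.
\item $\bbE|W|\ge(1+\gamma)k$.
\end{enumerate}
\end{lemma}

The proof studies a random independent set through its intersection with
one neighborhood. This method is due to Shearer~\cite{She95} and
Alon~\cite{Alon}, and Davies, Jenssen, Perkins and Roberts~\cite{DJPR}
applied it to the hard-core model to recover the constant
of~\cite{She83}. What we add is an exponential penalty which enforces the
first property. The penalty changes so slowly that it has no effect on
the constant.

\begin{proof}
For each $M\in\cgM$, add to $\cgF$ the function $\deg_M/K$ and the
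indicator functions of the sets $N_M(y)$, where $y\in U$. All these
functions are small. We associate with the members of $\cgF$ and $\cgM$
the set functions
\[
\ell_f(S)=f(S)/\tau^2\qquad\text{and}\qquad\ell_M(S)=e_M(S)/\tau^5,
\]
which we call \textit{loads}. There are at most $n^3$ loads. Summing over
all of them, we define the \textit{penalty}
\[
\Phi(S)=n^{-3}\sum_\ell e^{\ell(S)}.
\]
For a set function $g$ and $y\notin S$, let
$\partial_yg(S)=g(S+y)-g(S)$. Then
\begin{equation}\label{eqn:derivative}
\partial_y\Phi(S)=n^{-3}\sum_\ell e^{\ell(S)}
\bigl(e^{\partial_y\ell(S)}-1\bigr).
\end{equation}
Both $\ell(S)$ and $\partial_y\ell(S)$ are non-negative and
non-decreasing in $S$. It follows that
\begin{equation}\label{eqn:convex}
0\le\partial_y\Phi(S)\le\partial_y\Phi(S')\qquad
\text{when $S\subseteq S'$ and $y\notin S'$}.
\end{equation}

Call $S$ \textit{admissible} when $S$ is independent in $H$ and
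$\Phi(S)\le n$. Subsets of admissible sets are admissible. Set
$\wt(S)=\lambda^{|S|}e^{-\Phi(S)}$ when $S$ is admissible, and $\wt(S)=0$
otherwise. Let $\Omega=\sum_S\wt(S)$. Since $\Phi(\emptyset)\le1$, we have
$\Omega\ge1/e$. We choose $W$ according to the rule
$\bbP(W=S)=\wt(S)/\Omega$.

Property~(2) is immediate. If $S$ is admissible, then every load of $S$ is
at most $4\log n$. So $f(S)\le\tau^3$ for every $f$ in the enlarged family
$\cgF$, and $e_M(S)\le\tau^6$ for every $M\in\cgM$. This proves
property~(1).

Next, we note that for every admissible set $S$ and every load $\ell$,
\begin{equation}\label{eqn:slow}
\partial_y\ell(S)\le\tau^{-2}\ \text{ for all $y\notin S$},
\qquad\text{and}\qquad
\sum_{y\notin S}\partial_y\ell(S)\le K\tau^{-2}.
\end{equation}
For $\ell_f$, this holds because $f$ is small. For $\ell_M$, we have
$\partial_y\ell_M(S)=|N_M(y)\cap S|/\tau^5$. The functions added to $\cgF$
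ensure that $|N_M(y)\cap S|\le\tau^3$ and that
$\sum_{w\in S}\deg_M(w)\le K\tau^3$, and~\eqref{eqn:slow} follows. Since
$e^x-1\le2x$ on $[0,1]$, we deduce from~\eqref{eqn:derivative} that
\begin{equation}\label{eqn:average}
\sum_{y\notin S}\partial_y\Phi(S)\le 2\sqrt n\,\Phi(S)/\tau
\qquad\text{when $S$ is admissible}.
\end{equation}

For admissible $S$, let $a(y,S)=\wt(S+y)/\wt(S)$ when $y\notin S$, and let
$a(y,S)=0$ when $y\in S$. Thus $a(y,S)$ is either $0$ or
$\lambda e^{-\partial_y\Phi(S)}$, and
\begin{equation}\label{eqn:identity}
\bbE\,a(y,W)=\sum_{S\not\ni y}\frac{\wt(S+y)}{\Omega}=\bbP(y\in W).
\end{equation}

We now assume that $\bbE|W|<(1+\gamma)k$ and derive a contradiction. Set
\[
m=(1+\gamma)k^2/|U|=\bigl((1+\gamma)c^2+o(1)\bigr)\log n.
\]
Let $v\in U$ and let $S$ be admissible. We call the pair $(v,S)$
\textit{good} when:
\begin{enumerate}
\item[(a)] $\Phi(S)\le k\log^2n$;
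\item[(b)] $v\notin S$ and $\partial_v\Phi(S)\le1$;
\item[(c)] $|S\cap N_H(v)|\le\log^2n$; and
\item[(d)] $\sum_{y\in N_H(v)}a(y,S)\le(1+\gamma)m$.
\end{enumerate}

\medskip
\noindent
\textbf{Claim 1.}\quad
If $v$ is chosen uniformly from $U$, independently of $W$, then $(v,W)$ is
good with probability at least $\gamma/(1+\gamma)-o(1)$.

\medskip
By Markov's inequality, $|W|\le k\sqrt{\log n}$ with probability $1-o(1)$.
There are at most $(n+1)^{k\sqrt{\log n}}$ sets of at most this size.
Each set violating~(a) has probability at most $\exp(1-k\log^2n)$.
So~(a) fails with probability $o(1)$.

We have $\bbP(v\in W)=\bbE|W|/|U|=o(1)$. When~(a) holds, the right side
of~\eqref{eqn:average} is $o(n)$, so only $o(n)$ vertices $y\notin W$ have
$\partial_y\Phi(W)>1$. Therefore~(b) fails with probability $o(1)$.

Since $\alpha(\Gamma)\le k$, the maximum degree of $H$ is at most $k$.
Using~\eqref{eqn:identity}, we see that both $|W\cap N_H(v)|$ and
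$\sum_{y\in N_H(v)}a(y,W)$ have expectation
\[
\frac1{|U|}\sum_{y\in U}\deg_H(y)\,\bbP(y\in W)\le
\frac{k\,\bbE|W|}{|U|}\le m.
\]
So~(c) fails with probability $o(1)$, and~(d) fails with probability at
most $1/(1+\gamma)$. This proves Claim~1.

\medskip
\noindent
\textbf{Claim 2.}\quad
If $(v,S)$ is good and $S_0=S-N_H(v)$, then
\[
\sum_{y\in N_H(v)}a(y,S_0)\le(1+\gamma)^2m.
\]

Let $R=S\cap N_H(v)$. The vertices of $R$ contribute at most
$\lambda\log^2n=o(1)$ to the sum. The vertices with
$\partial_y\Phi(S_0)>\log n$ contribute at most $k/n=o(1)$. Now let
$y\in N_H(v)-R$ be a vertex with $a(y,S_0)>0$ and
$\partial_y\Phi(S_0)\le\log n$.

Since $N_H(v)$ is independent in $\Gamma$, no edge of $\Gamma$ joins $y$
to $R$. It follows that $S+y$ is independent in $H$, and that
$\partial_y\ell(S)=\partial_y\ell(S_0)$ for every load $\ell$. Set
$\eta=\tau^{-2}\log^2n$. Adding the vertices of $R$ to $S_0$ one at a time
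and applying~\eqref{eqn:slow}, we obtain $\ell(S)\le\ell(S_0)+\eta$.
Then~\eqref{eqn:derivative} gives
\[
\partial_y\Phi(S)\le e^{\eta}\,\partial_y\Phi(S_0)\le
\partial_y\Phi(S_0)+2\eta\log n.
\]
In particular, $\Phi(S+y)\le k\log^2n+2\log n\le n$, so $S+y$ is
admissible. Therefore $a(y,S_0)\le e^{2\eta\log n}a(y,S)$. As
$\eta\log n=o(1)$, condition~(d) shows that the sum in the claim is at
most $(1+o(1))(1+\gamma)m+o(1)$. Since $m\to\infty$, this proves Claim~2.

\medskip
Let $\cgG$ be the set of all pairs $(v,S-N_H(v))$ with $(v,S)$ good, and
consider a pair $(v,S_0)\in\cgG$. For every $R\subseteq N_H(v)$, we have
\[
\wt(S_0\cup R)\le\wt(S_0)\prod_{y\in R}a(y,S_0).
\]
This is trivial when $S_0\cup R$ is not admissible, and otherwise it
follows from~\eqref{eqn:convex}. Also, $S_0+v$ is independent in $H$, and
by (a), (b) and~\eqref{eqn:convex}, we have
$\Phi(S_0+v)\le\Phi(S_0)+1\le n$. So
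$\wt(S_0)\le(e/\lambda)\wt(S_0+v)$. Together with Claim~2, these
inequalities give
\[
\sum_{R\subseteq N_H(v)}\wt(S_0\cup R)\le
\wt(S_0)\prod_{y\in N_H(v)}\bigl(1+a(y,S_0)\bigr)\le
\frac e\lambda\,e^{(1+\gamma)^2m}\,\wt(S_0+v).
\]
We sum over $\cgG$. On the left, we get at least the sum of $\wt(S)$ over
all good pairs $(v,S)$. On the right, the pairs $(v,S_0+v)$ are distinct,
and the sum of $\wt(S')$ over all pairs $(v,S')$ with $v\in S'$ is
$\Omega\,\bbE|W|$. Dividing by $\Omega$ and using Claim~1, we obtain
\[
\Bigl(\frac\gamma{1+\gamma}-o(1)\Bigr)|U|\le
\frac e\lambda\,e^{(1+\gamma)^2m}\,\bbE|W|\le
n^{21\delta+(1+\gamma)^3c^2+1/2+o(1)}.
\]
The left side is $n^{1-o(1)}$, so this contradicts~\eqref{eqn:constants}.
Property~(3) follows.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

With the notation of the preceding subsection, Theorem~\ref{thm:main}
follows from this statement.

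\medskip
\noindent
\textbf{Theorem.}\quad
If $n$ is sufficiently large and $G$ is a graph on $n$ vertices, then
$\tp(G)\le n-k$.

\begin{proof}
Suppose that $\tp(G)>n-k$. By Lemma~\ref{lem:absorb}, there is no set of
$k$ vertices whose edges can be absorbed into the rest of the graph. We
will construct such a set.

Call an edge of $G$ \textit{heavy} when its ends have at least $K$ common
neighbors, and \textit{light} otherwise. Since $K-k\ge k\log k$,
Lemma~\ref{lem:heavy} shows that every set of $k$ vertices contains a
light edge. Since $k\le K\le n^{0.6}$, Lemma~\ref{lem:DRC} now shows that
$G$ has fewer than $n^{1.9}$ edges. Let $V_0$ be the set of vertices of
degree at most $n^{0.95}$, so that $|V_0|\ge n-2n^{0.95}$. Let $\Gamma_0$
be the graph on $V_0$ formed by the light edges. Then
$\alpha(\Gamma_0)<k$.

We divide the edges of $\Gamma_0$ into two classes. Set
$L=\lfloor\tau^7\rfloor$. For each $v\in V_0$, choose an edge-maximal
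spanning subgraph $F_v$ of $\Gamma_0[N_{\Gamma_0}(v)]$ with maximum degree
at most~$L$. A vertex $w\in N_{\Gamma_0}(v)$ is \textit{saturated at} $v$
when its degree in $F_v$ is $L$. An edge $vw$ of $\Gamma_0$ is
\textit{medium} when one of its ends is saturated at the other, and it is
\textit{thin} otherwise.

For each medium edge $e$, fix a labelling $e=vw$ with $w$ saturated at
$v$, and let $B(e)=N_{F_v}(w)$. Thus $|B(e)|=L$, and each vertex of $B(e)$
forms a triangle with $e$ in $\Gamma_0$. For $z\in V_0$, let $M_z$ be the
graph on $V_0$ consisting of the medium edges $e$ with $z\in B(e)$.

\medskip
\noindent
\textbf{Claim 1.}\quad
Each vertex is in at most $k\tau^7$ thin edges. Each graph $M_z$ has
maximum degree at most $K$ and has at most $K^2/2$ edges.

\begin{proof}
By maximality, an edge of $\Gamma_0$ joining two neighbors of $v$ which
are not saturated at $v$ belongs to $F_v$. So these neighbors induce a
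subgraph of $\Gamma_0$ with maximum degree less than $L$. There are then
at most $L\alpha(\Gamma_0)\le k\tau^7$ of them.

If $y$ is in an edge of $M_z$, then $yz$ is light, and every
$M_z$-neighbor of $y$ is a common neighbor of $y$ and $z$. So
$\deg_{M_z}(y)<K$. Finally, each edge of $M_z$ has the form $vw$ with
$v\in N_{\Gamma_0}(z)$ and $w\in N_{F_v}(z)$. The number of such edges is
at most $n^{0.95}L\le n\le K^2/2$, since $\delta\le1/200$.
\end{proof}

Next, we set aside vertices to absorb the heavy and the medium edges.
Independently, place each vertex of $G$ in $Z_1$ with probability
$1/\log n$, in $Z_2$ with probability $1/\log n$, and in neither set
otherwise. By the Chernoff bound and a union bound over the edges, we may
fix an outcome in which:
\begin{enumerate}
\item $|Z_1\cup Z_2|\le 5n/(2\log n)$;
\item the ends of each heavy edge have at least $K/(2\log n)\ge k\log k$
common neighbors in $Z_1$; and
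\item $|B(e)\cap Z_2|\ge L/(2\log n)\ge\tau^6$ for each medium edge $e$.
\end{enumerate}
Let $U=V_0-(Z_1\cup Z_2)$ and $\Gamma=\Gamma_0[U]$. Then
$|U|\ge(1-3/\log n)n$ and $\alpha(\Gamma)<k$.

The thin edges will be absorbed inside $U$. For $v\in U$, let $T(v)$ be
the set of vertices of $U$ joined to $v$ by a thin edge, and choose a
maximal matching $P_v$ in $\Gamma[T(v)]$. Let $H$ be the graph on $U$
consisting of the thin edges $vw$ for which $w$ is not covered by $P_v$
and $v$ is not covered by $P_w$. By the maximality of $P_v$, the set
$N_H(v)$ is independent in $\Gamma$.

For each thin edge $e$ of $\Gamma$ which is not in $H$, fix a labelling
$e=vw$ with $w$ covered by $P_v$, and let $\varphi(e)$ be the partner of
$w$ in $P_v$. Note that $z=\varphi(e)$ is adjacent to both ends of $e$.
Also, $z\in T(v)$, and hence $v\in T(z)$.

We apply Lemma~\ref{lem:spread} to $\Gamma$ and $H$. The family $\cgF$
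consists of the indicator functions of the sets $T(v)$, each multiplied by
$\tau^{-7}$. The family $\cgM$ consists of the graphs $M_z[U]$ with
$z\in V_0$. Claim~1 shows that the hypotheses hold. We obtain a random
independent set $W$ of $H$, and every possible value $S$ of $W$ satisfies
\begin{equation}\label{eqn:caps}
|S\cap T(v)|\le\tau^{10}\ \text{ for all $v\in U$},
\qquad
e_{M_z}(S)\le\tau^6\ \text{ for all $z\in V_0$}.
\end{equation}
By property~(2) of the lemma, subsets of possible values are also possible
values.

Let $S$ be a possible value of $W$. Since $S$ is independent in $H$, the
map $\varphi$ is defined on every thin edge inside $S$. Let $Y(S)$ be the
set of images of these edges. Let $D(S)$ consist of $Y(S)$ together with
the partner of $z$ in $P_v$, when there is one, for all $z\in Y(S)$ and
all $v\in S\cap T(z)$. By~\eqref{eqn:caps},
\[
|Y(S)|\le\tau^{10}|S|\qquad\text{and}\qquad
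|D(S)|\le(1+\tau^{10})|Y(S)|\le2\tau^{20}|S|.
\]
Call a vertex $y\in W$ \textit{bad} when $y\in D(W-y)$. By property~(2),
the expected number of bad vertices is
\[
\sum_S\ \sum_{y\in D(S)-S}\bbP(W=S+y)\le\lambda\,\bbE|D(W)|\le
\frac2\tau\,\bbE|W|.
\]
By property~(3), the expected number of vertices of $W$ which are not bad
is then at least $(1-2/\tau)(1+\gamma)k\ge k$. We fix a value of $W$ with
at least $k$ such vertices, and we let $W^*$ consist of exactly $k$ of
them.

\medskip
\noindent
\textbf{Claim 2.}\quad
The thin edges inside $W^*$ can be absorbed into $U-W^*$.

\begin{proof}
We use the map $\varphi$. Let $e=vw$ be a thin edge inside $W^*$, labelled
as above, and let $z=\varphi(e)$. If $z\in W$, then $e$ lies inside $W-z$,
so $z\in Y(W-z)$ and $z$ is bad. Therefore $z\in U-W^*$.

Now let $e'$ be another thin edge inside $W^*$ with $\varphi(e')=z$, and
suppose that $w\notin e'$. Then $z\in Y(W-w)$. Furthermore,
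$v\in(W-w)\cap T(z)$, and $w$ is the partner of $z$ in $P_v$. So
$w\in D(W-w)$, which is impossible because $w$ is not bad. It follows that
$w$ belongs to every thin edge inside $W^*$ which is mapped to $z$.
\end{proof}

Give each medium edge $e$ inside $W^*$ the list $B(e)\cap Z_2$. Each list
has at least $\tau^6$ members, and by~\eqref{eqn:caps}, each vertex is on
at most $\tau^6$ lists. By Lemma~\ref{lem:Hall}, these edges can be
absorbed into $Z_2$. By Lemma~\ref{lem:heavy}, the heavy edges inside
$W^*$ can be absorbed into $Z_1$.

Every edge of $G[W^*]$ is thin, medium or heavy, and the sets $W^*$,
$U-W^*$, $Z_1$ and $Z_2$ are pairwise disjoint. So all edges of $G[W^*]$
can be absorbed into $V(G)-W^*$. Lemma~\ref{lem:absorb} gives
$\tp(G)\le n-k$, contrary to our assumption.
\end{proof}

\section{Closing Remarks}\label{sec:close}

Corollary~\ref{cor:main} settles the order of $n-\tc(n)$, but it leaves
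the leading constant in the interval $[1/\sqrt2,1]$. The same interval
appears in~\eqref{eqn:h}, and raising its lower end is at least as hard
as improving Shearer's constant.

It is natural to ask whether triangle-free graphs are extremal, that is,
whether $\tc(n)=n-h(n)$. We do not know whether this holds even in the
asymptotic form $n-\tc(n)\sim h(n)$. Our proof needs a well-spread random
independent set, so a better bound on $h(n)$ would not automatically carry
over to $\tc(n)$. Erd\H{o}s, Gallai and Tuza~\cite{EGT} asked the parallel
question for the least size of a set meeting all maximal cliques with at
least two vertices. In that setting, the order of the saving follows from
the work of Joret, Micek, Reed and Smid~\cite{JMRS} on clique colorings.

A second problem concerns the two extremal functions themselves.
Erd\H{o}s, Ordman and Zalcstein~\cite{EOZ} showed that $\tp(G)-\tc(G)$ can
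be linear in the number of vertices. Is it nevertheless true that
$\tp(n)=\tc(n)$ for all large $n$?

\end{document}
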